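\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\val}{val}

\title{\bf Classification of Tropical Del Pezzo Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that a compact smooth tropical surface has an effective canonical divisor
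if and only if it does not collapse onto a graph. No realizability is assumed.
From this we derive tropical counterparts to theorems of Castelnuovo, Enriques and
Kulikov. Every tropical surface with nef and big anticanonical class collapses to a point,
has degree at most $9$, and has the Picard lattice of a classical del Pezzo surface.
In degree $3$, its lines of self-intersection $-1$ form exactly $27$ linear equivalence classes.
\end{abstract}

\section{Introduction}

A complex del Pezzo surface is $\PP^1\times\PP^1$ or a blow-up of $\PP^2$ in at most eight
points. Ren, Shaw and Sturmfels \cite{RSS} tropicalized these surfaces in degrees $5$, $4$
and $3$. They obtained contractible polyhedral complexes, with one tree at infinity for each
$(-1)$-curve. Their constructions start from an algebraic surface. They set aside tropical
del Pezzo surfaces that are not realizable, and they left the degrees $2$ and $1$ open.

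Tropical surfaces can also be defined without reference to a field, by gluing Bergman fans
of matroids. They then have a canonical class and an intersection pairing \cite{Sha}, so one
can ask which of them are del Pezzo, and more generally how much of the classification of
surfaces holds for them. Algebraic geometry does not answer this, because neither the matroids
nor their gluing need be realizable.

In this paper, a {\em tropical surface} is a compact connected space $X$ with charts in
$\mathrm{Berg}(M)\times\T^k$. Here $\T=\R\cup\{-\infty\}$, and $\mathrm{Berg}(M)$ is the Bergman
fan of a loopless matroid of rank $3-k$. The transition maps are integer affine, with rational
translation parts. We write $K$ for the canonical divisor, and $|D|$ for the set of effective
divisors linearly equivalent to $D$. We call $X$ {\em del Pezzo of degree $d$} if $d=K^2$ is
positive and $K\cdot C\le 0$ for all effective divisors $C$. Smooth tropical cubics in $\TP^3$
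are examples. So are the tropical planes in $\TP^{n-1}$ with finite Pl\"ucker coordinates, some
of which are realizable over no field \cite{HJJS}.

\begin{theorem}\label{thm:dp}
Let $X$ be a tropical del Pezzo surface of degree $d$. Then $X$ collapses to a point and
$d\le 9$. There is a complex del Pezzo surface $S$ of degree $d$ and an isometry
$\Pic(S)\simeq\Pic(X)$ that preserves the canonical class. If a complete linear system on $S$
has dimension $k\ge0$, then the corresponding system on $X$ has a member through any $k$
regular points.
\end{theorem}

A point is {\em regular} if $X$ looks like $\R^2$ near it. {\em Collapsing} refers to the
bounded complex of a triangulation of $X$, which is a deformation retract of $X$. The main step
towards Theorem \ref{thm:dp} is a result about all tropical surfaces.

\begin{theorem}\label{thm:main}
A tropical surface collapses onto a graph if and only if $|K|=\emptyset$. In particular, it
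collapses to a point if and only if $b_1(X)=0$ and $|K|=\emptyset$.
\end{theorem}

This criterion leads to the following part of the classification of surfaces.

\begin{theorem}\label{thm:class}
Let $X$ be a tropical surface.
\begin{enumerate}
\item[(1)] If $b_1(X)=0$ and $|2K|=\emptyset$, then $X$ collapses to a point, and the lattice
$\Pic(X)$ with its class $K$ is that of $\PP^1\times\PP^1$ or of a blow-up of $\PP^2$ in
$n\ge 0$ points.
\item[(2)] Suppose that $b_1(X)>0$ and that some divisor has positive self-intersection.
Then $X$ is ruled if and only if $|mK|=\emptyset$ for all $m>0$.
\item[(3)] If $K\sim0$, then $X$ collapses onto a sphere, a real projective plane, a torus or
a Klein bottle. If $K$ is a nonzero torsion class, then $X$ collapses onto a point or a circle.
\end{enumerate}
\end{theorem}

We call $X$ {\em ruled} if it has an integer affine map onto a circle with two properties. All
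connected components of all fibers are contractible, and each component of a general fiber is a
tree that supports a nef divisor $F$ with $F^2=0$ and $K\cdot F=-2$. The three parts correspond
to the criteria of Castelnuovo and Enriques, and to Kulikov's theorem \cite{Kul}.

For degenerations of complex varieties, statements of this kind come from the minimal model
program. De Fernex, Koll\'ar and Xu \cite{FKX} proved that degenerations of rationally connected
varieties have contractible dual complexes. Soukhanov \cite{Sou} found a degeneration of surfaces
of general type whose dual complex is contractible but not collapsible. For abstract tropical
surfaces, Shaw \cite{Sha} proved an adjunction formula and a contraction criterion for
$(-1)$-curves. Cartwright proved a Hodge index theorem \cite{Ca1} and excluded hyperbolic
surfaces as dual complexes \cite{Ca2}. Noether's formula was established in
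\cite{Ca1, LRS, Sha}.

Our proofs use three tools:
\begin{itemize}
\item a lattice for each vertex, which behaves like that of a rational surface (Section 2);
\item a wave front, which spreads a local section of $K$ over the surface (Section 3);
\item level sets of tropical $1$-forms, which either are trees or start a wave (Section 4).
\end{itemize}
In $\R^2$, our front moves like the boundary of a polygon whose edges travel inwards at unit
lattice speed. That evolution, and its relation to the canonical class of a toric surface, was
studied by Mikhalkin and Shkolnikov \cite{MS}. The new point is that the front can pass through
a vertex with an arbitrary matroid. In Section 5 we prove the case of Cartwright's conjectured
Riemann--Roch inequality \cite{Ca3} that we need, and we deduce Theorem \ref{thm:dp}. Other cases
of that inequality are due to Sumi \cite{Su1, Su2}.

A smooth tropical cubic can contain infinitely many lines \cite{PV}. Cueto and Deopurkar
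\cite{CD} recovered the number $27$ for suitable tropicalizations of general cubic surfaces.
Theorem \ref{thm:dp} gives a count that needs neither an embedding nor an algebraic surface.
By a {\em line} we mean an effective divisor $C$ with $K\cdot C=-1$.

\begin{corollary}
On a tropical del Pezzo surface of degree $5,4,3,2$ or $1$, the lines of self-intersection $-1$
form exactly $10,16,27,56$ or $240$ linear equivalence classes. They intersect as in the
classical case. In degree at least $2$, all other lines have self-intersection at most $-3$.
\end{corollary}

\begin{proof}
The classes with $C^2=K\cdot C=-1$ correspond to the $(-1)$-curves on $S$, so they are all
effective. For any line, $C^2$ is odd, and $d\,C^2\le1$ because the lattice is Lorentzian.
\end{proof}

\section{Intersection Lattices}

Let $X^0$ be the set of finite points of $X$, and $\partial X$ the sum of the boundary curves.
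A {\em rational function} is a continuous function on $X^0$ with finitely many affine pieces,
all with integer slopes. A {\em divisor} is a balanced integer weighted $1$-complex in $X^0$
plus an integer combination of boundary curves. We use the max convention. Thus convex corners
of $f$ count positively in $\Div f$, and a boundary curve has coefficient $-s$ if $f$ has slope
$s$ towards it. The canonical divisor is
$$ K\,=\,R-\partial X,\qquad\text{where}\quad R\,=\,\sum_e(\val(e)-2)\,e .$$
The sum is over edges in $X^0$, and $\val(e)$ counts the adjacent $2$-cells. Note that $R$ is
effective. We call $f$ a {\em section} of $D$ if $D+\Div f\ge0$. The maximum of two sections is
a section. Points, divisors and functions are defined over $\Q$ unless we say otherwise.

\medskip
\noindent{\bf The Lattice of a Fan}\\
Near each point, $X^0$ is the Bergman fan of a simple matroid of rank $3$. Let $\Sigma$ be a
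unimodular fan with that support. For a ray $e$, let $u_e$ be its primitive vector. Let $C_e$ be
the function, linear on each cone, that equals $1$ on $u_e$ and $0$ on the other rays. These
functions, taken modulo linear functions, generate a group $N(\Sigma)$. It has a symmetric
pairing for which $\gamma\cdot C_e$ is the weight of $\Div\gamma$ on $e$. For distinct rays,
$C_e\cdot C_{e'}$ is $1$ if they are adjacent and $0$ otherwise. The vectors $u_{e'}$ adjacent to
$e$ sum to $-(C_e^2)\,u_e$.

A class $P\in N(\Sigma)$ is {\em nef} if $P\cdot C_e\ge0$ for all $e$. A class is
{\em effective} if it is a nef class plus a nonnegative integer combination of the $C_e$. An
effective class pairs nonnegatively with every nef class that is itself a nonnegative
combination of the $C_e$. If the support is $\R^2$, these are the usual notions on a toric surface.

\begin{lemma}\label{lem:local}
Let $r$ be the rank of $N(\Sigma)$.
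\begin{enumerate}
\item[(a)] The lattice $N(\Sigma)$ is unimodular of signature $(1,r-1)$. It contains a unique
class $\kappa$ with $\kappa\cdot C_e=-2-C_e^2$ for all $e$, and $\kappa^2=10-r$.
\item[(b)] Some positive combination $H$ of all the $C_e$ satisfies $H\cdot C_e>0$ for all $e$.
\item[(c)] Put $\chi(E)=1+E\cdot(E-\kappa)/2$. If $\chi(E)>0$, then $E$ or $\kappa-E$ is effective.
\item[(d)] Suppose $\kappa+\sum b_eC_e$ is nef, for integers $b_e\le1$. Then there are rays with
$b_e=1$, and each of them is adjacent to at least two others.
\end{enumerate}
\end{lemma}

\begin{proof}
In the fine subdivision, the rays are the elements $\ell$ and the rank $2$ flats $p$ of the
matroid. The relations say that $h=C_\ell+\sum_{p\ni\ell}C_p$ is independent of $\ell$. So $h$
and the $C_p$ form an orthogonal basis, with $h^2=1$ and $C_p^2=-1$. We take
$\kappa=-3h+\sum C_p$ and $H=nh-\sum C_p$ for $n$ large and divisible. Any two unimodular fans
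with the same support have a common refinement, reached from both by stellar subdivisions. A
stellar subdivision changes $N(\Sigma)$ and $\kappa$ by the formulas for a blow-up. This gives
(a) and (b). Pull-back and push-forward preserve nef classes and effective classes.

For (c) we may thus assume that $\Sigma$ refines the fine subdivision. Then $h$ is a nonnegative
combination of the $C_e$, with $h\cdot C_e\in\{0,1\}$ and $h\cdot\kappa=-3$. Its complement has
an orthogonal basis $e_i$ with $e_i^2=\kappa\cdot e_i=-1$. After exchanging $E$ and $\kappa-E$,
we have $h\cdot E\ge-1$. Equality is impossible, since
$\chi(-h+\sum x_ie_i)=\sum(x_i-x_i^2)/2\le0$. If $E\cdot C_e<0$, replace $E$ by $E-C_e$. This
does not decrease $\chi$. It lowers $h\cdot E$ by $0$ or $1$, so $h\cdot E$ stays nonnegative. It
also lowers $H\cdot E$. Only finitely many classes have $\chi>0$ and a given degree $h\cdot E$.
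So the process ends with a nef class.

For (d), the class $\kappa$ is not effective: otherwise it would be so on every refinement,
contrary to $h\cdot\kappa=-3$. Hence some $b_e$ equals $1$. For such a ray, nefness says that the
coefficients of the adjacent rays sum to at least $2$.
\end{proof}

\noindent{\bf The Lattice of a Surface}\\
A {\em model} of $X$ is a finite polyhedral subdivision whose $2$-cells, after scaling by an
integer, are unimodular triangles, flaps $[0,1]\times[0,\infty]$, and cones $[0,\infty]^2$. The
bounded cells form a simplicial complex $\Delta$ with vertex set $V$. Unbounded edges are called
rays.

Models exist. A neighborhood of each boundary curve is fibered by half-lines over that curve.
Cut these neighborhoods off along piecewise integer affine sections that are parallel to the
axes near the corners. Cover what remains by finitely many rational polygons in charts, and
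triangulate their overlay. Then scale, and subdivide using all lattice points. In this way we
can place finitely many given points, segments, and half-lines parallel to rays in the
$1$-skeleton. In particular, two models have a common refinement.

A model {\em carries} a divisor if that divisor is supported on its edges, rays and boundary.
Every divisor is equivalent to one carried by a model. Indeed, a half-line that runs diagonally
into a corner is removed by a function $\max(0,\min(qx-c,\,py-c'))$ on the cone. We can also
remove the boundary components, by a function that vanishes on $\Delta$ and is affine on cells.

Fix a model, scaled so that its edges have length $1$. Each vertex $v$ has a lattice $N_v$ with
class $\kappa_v$. Put $\Lambda=\bigoplus N_v$. For a divisor $D$ carried by the model, the weights
of its finite part determine a class in $N_v$, by balancing and unimodularity. For each ray $\rho$
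at $v$ we add $d_\rho C_\rho$, where $d_\rho$ is the coefficient of the boundary curve at the end
of $\rho$. The result is denoted $D_v$. For instance, $K_v=\kappa_v+\sum_wC_{vw}$, where $w$ runs
over the neighbors of $v$ in $\Delta$. The intersection number of \cite{Sha} is
$D\cdot D'=\sum_vD_v\cdot D'_v$. It is unchanged under refinement.

For a $1$-cochain $c$ on $\Delta$, we define $\xi(c)\in\Lambda$ by
$\xi(c)_v=\sum_wc(v,w)\,C_{vw}$. Let $\Xi$ be the image of $\xi$. A tuple lies in $\Xi^\perp$ if
and only if it gives each edge the same weight at both ends. So $\Xi^\perp$ is the group of
divisors without boundary components that are carried by the model. If $f$ is affine on cells,
then $\Div f$ has the tuple $\xi(\delta f)$. The balancing condition shows that
$-C_{vw}^2-C_{wv}^2$ is the number of triangles on the edge $vw$. Collecting terms by triangles
$\sigma$, we find
\begin{equation}\label{eq:xi}
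\xi(c)^2\,=\,-\sum_\sigma\delta c(\sigma)^2 .
\end{equation}
We also have the maximum principle, as in \cite{Ca1}: if $\Div f\ge0$, or if $\xi(\delta f)=0$ on
$\Delta$, then $f$ is constant. To see this, pair with $H$ at a vertex where $f$ is largest.

The next proposition contains the forms of Noether's formula and of Cartwright's results
\cite{Ca1} that we shall use. The construction follows that for degenerate K3 surfaces in
\cite{FS}. We put $\chi(D)=\chi(X)+D\cdot(D-K)/2$, where $\chi(X)$ is the topological Euler
characteristic.

\begin{proposition}\label{prop:lattice}
The following hold for every model.
\begin{enumerate}
\item[(a)] For every total order on $V$, we have
$\sum_v\chi\bigl(D_v-\sum_{w<v}C_{vw}\bigr)=\chi(D)$.
\item[(b)] The form on $\Xi^\perp$ has at most one positive eigenvalue, and
$K^2=8\chi(X)+b_2(X)+\sign\Xi^\perp$.
\item[(c)] If it has one, then each class in $H^1(X,\Q)$ contains a unique cocycle $c$ with
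$\xi(c)=0$.
\item[(d)] If $X$ is contractible, then $\Pic(X)$ modulo torsion is unimodular of signature
$(1,9-K^2)$, and $K$ is a characteristic vector.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $t$ be the number of triangles. Put $s(v,w)=1/2$ for $v<w$. Then $\delta s=\pm1/2$ on each
triangle. We have $\chi(E)=(E-\kappa_v/2)^2/2-(\sign N_v)/8$. By (\ref{eq:xi}), the sum in (a) equals
$$ \tfrac12\bigl(D-K/2+\xi(s)\bigr)^2-\tfrac18\sign\Lambda
\,\,=\,\,\tfrac12(D-K/2)^2-\tfrac18(\sign\Lambda+t).$$
For $D=0$, the term at $v$ is the alternating count of simplices with largest vertex $v$. Hence
$8\chi(X)=K^2-\sign\Lambda-t$, and (a) follows.

By (\ref{eq:xi}), the space $\Xi_\Q$ is negative semidefinite with $t-b_2$ negative eigenvalues.
So $\sign\Xi^\perp=\sign\Lambda+t-b_2$. The radical $I$ of $\Xi_\Q$ is the image of the cocycles,
and $\Xi^\perp$ has $|V|-\dim I$ positive eigenvalues. By the maximum principle, the coboundaries
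already contribute $|V|-1$ to $\dim I$. This proves (b) and (c).

If $X$ is contractible, then $\delta$ maps the integer $1$-cochains onto the $2$-cochains, with
kernel the coboundaries. So $\Xi$ is the orthogonal sum of a unimodular lattice and the isotropic
lattice of principal divisors. Therefore $\Xi^\perp$ modulo the saturation of the latter is
unimodular. It has one positive eigenvalue, and signature $K^2-8$ by (b). Refining the model
gives an inclusion of unimodular lattices of equal rank, hence an equality. Finally, $K$ is
characteristic because $\chi(D)$ is an integer.
\end{proof}

\section{Wave Fronts}

In this section we prove Theorem \ref{thm:main} and part (3) of Theorem \ref{thm:class}. Our
sections will arise as limits, so we begin with a compactness statement.

Fix a model that carries a divisor $D$ without boundary components. A {\em weak section} of $D$
is a real function $f$ on the rational points of $X^0$ with the following properties.
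\begin{enumerate}
\item[(S1)] On each cell, $f$ is convex, and it does not increase in the directions of the rays
of that cell.
\item[(S2)] Let $\Sigma$ be a unimodular refinement of the star of a point $x$. Let
$\delta_e>0$ be rational numbers such that each segment $[x,x+\delta_eu_e]$ lies in a cell, and
put $q_e=(f(x+\delta_eu_e)-f(x))/\delta_e$. Then $D_x+\sum\lfloor q_e\rfloor C_e$ is effective in
$N(\Sigma)$.
\end{enumerate}
Sections are weak sections. Each instance of (S1) or (S2) is a closed condition on finitely many
values of $f$. A supremum of weak sections is a weak section if it is finite. The definition
also makes sense on covering spaces of $X$. Pairing (S2) with $H$ gives
\begin{equation}\label{eq:harnack}
\sum_ep_e\,q_e\,\ge\,-c,
\end{equation}
where $p_e>0$ and $c$ depend only on $\Sigma$ and $D_x$. So upper bounds on all the $q_e$ give a
lower bound on each of them.

\begin{lemma}\label{lem:limit}
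Let $f_j$ be partially defined functions on $X$ or on a connected cover. Suppose that each
rational point is in the domain of $f_j$, and each instance of (S1) and (S2) holds, for all large
$j$. If the sequence is bounded above at each vertex and bounded below at one, then a subsequence
converges pointwise to a weak section.
\end{lemma}

\begin{proof}
By (S1) the sequence is bounded above at each point. By (\ref{eq:harnack}), a lower bound at a
vertex gives one at each point of the adjacent cells. Now take a diagonal subsequence.
\end{proof}

\begin{lemma}\label{lem:weak}
A weak section on $X$ extends to a section of $D$, whose affine pieces may have real constant terms.
\end{lemma}

\begin{proof}
We first show, from (S1) and (\ref{eq:harnack}) alone, that $f$ is Lipschitz on each cell. By
(\ref{eq:harnack}) its directional derivatives at vertices are finite. So $f$ is Lipschitz on edges
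and rays. Let $x$ be interior to an edge or ray. We claim that the derivatives at $x$ in fixed
transversal directions are bounded independently of $x$. By (\ref{eq:harnack}) and convexity, it
suffices to find an upper bound in one transversal direction for each adjacent $2$-cell. In a
triangle we use the direction to the opposite vertex. In a cone, or on the bounded edge of a
flap, we use the direction of a ray. It remains to cross a flap. Let $f_y(\rho)$ be the value at
distance $y$ along the ray $\rho$. Then (\ref{eq:harnack}) gives
$\sum p_{\rho'}(f_y(\rho')-f_y(\rho))\ge-c'$, where $\rho'$ runs over the rays joined to $\rho$ by
a flap. Start from a ray where $f_y$ is largest among all rays connected to it by flaps, and
proceed one flap at a time. This bounds the differences independently of $y$, and proves the claim.

Now write a $2$-cell as the standard triangle, strip or quadrant. On each line parallel to an
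axis, $f$ is convex, with bounded slopes at finite endpoints and slope $\le0$ at infinity. So $f$
is Lipschitz.

Let $x$ be interior to a $2$-cell. For each $\Sigma$, condition (S2) provides an integer linear
function that is bounded above on each $u_e$ by the derivative of $f$. These functions form
nonempty finite sets, which decrease under refinement. So $f$ has an integer subgradient at $x$.
Only finitely many subgradients occur. Hence $f$ is, on each cell, the maximum of finitely many
affine functions with integer slopes. Finally, (S2) at a general point of an edge or ray says that
$D+\Div f$ has nonnegative weight there.
\end{proof}

\begin{remark}\label{rem:rational}\rm
Fix the slopes of the affine pieces. Then the constant terms that give a section form a finite
Boolean combination of rational polyhedra. This remains true if the divisor must contain given
rational points. So a section with real constant terms can be replaced by one defined over $\Q$.
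In the rest of this section we allow real constant terms.
\end{remark}

The next lemma moves the front across a vertex. Its proof imitates the contraction of
$(-1)$-curves, using only the lattice.

\begin{lemma}\label{lem:vertex}
Let $L\in N(\Sigma)$ be nef and let $B$ be a nonnegative integer combination of the $C_e$. Suppose
that $Q=\kappa+L+B$ is effective, and that $Q\cdot C_e\ge0$ for all rays $e$ in $B$. Then $Q-Z$ is
nef for some nonnegative integer combination $Z$ whose rays are neither in $B$ nor adjacent to
$B$. These rays span a negative definite sublattice.
\end{lemma}

\begin{proof}
We build a set $S$ of rays outside $B$, with $(L+B)\cdot C_e=0$ for $e\in S$. Such rays are not
adjacent to $B$. We also build an orthogonal basis $E_1,\ldots,E_i$ of their span. It consists of
nonnegative combinations of these rays, with $E_j^2=\kappa\cdot E_j=-1$. We start with
$S=\emptyset$.

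The class $Q'=Q-\sum E_j$ is orthogonal to the rays in $S$, and it is nonnegative on those in $B$.
If it is nef, we are done. Otherwise $Q'\cdot C<0$ for some $C=C_e$ with $e$ in neither set. Put
$m_j=C\cdot E_j\ge0$ and $E=C+\sum m_jE_j$. Then $E$ is orthogonal to all $E_j$, and
$$ Q\cdot E=Q'\cdot C<0,\qquad E^2+\kappa\cdot E=-2+\sum(m_j^2-m_j)\ge-2 .$$
If $E^2=E\cdot C$ were nonnegative, then $E$ would be nef. This is impossible because $Q$ is
effective. So $E^2\le-1$. Also $\kappa\cdot E\le-1-(L+B)\cdot C\le-1$. Hence
$E^2=\kappa\cdot E=-1$ and $(L+B)\cdot C=0$. We add $e$ to $S$ and $E$ to the basis, and repeat.
\end{proof}

A {\em core} is a nonempty compact polyhedron in $X^0$ that is pure of dimension $2$ and has no
free edge. A core is a union of triangles in every model. If we collapse $\Delta$ along free edges
for as long as possible, then no triangle of a core is ever removed, and any remaining triangles
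form a core. So $X$ collapses onto a graph if and only if it has no core.

Let $L$ be an effective divisor without boundary components, carried by a model. We call $L$
{\em admissible} if $L_x\cdot(L_x+\kappa)\ge-2w$ whenever an edge of $L$ of weight $w$ contains
the point $x$. This does not depend on the fan chosen at $x$. Only the case $L=0$ is needed for
Theorem \ref{thm:main}. A {\em wave} for $L$ is a nonzero section $g\ge0$ of $R+L$ with compact
support in $X^0$.

\begin{lemma}\label{lem:step}
Let $L$ be admissible. Let $g$ be a wave with support $U$, or let $g=0$ and $U$ be a core. Then
$R+L$ has a section $\gamma$ on a neighborhood of $U$ that equals $g$ on $U$ and is negative
outside $U$. For small $\epsilon>0$, the function $\max(\gamma+\epsilon,0)$, extended by zero, is a wave.
\end{lemma}

\begin{proof}
Subdivide so that $U$ and $L$ are subcomplexes and $g$ is affine on cells. Let $x\in U$ be a vertex
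with $g(x)=0$. Choose a unimodular fan at $x$ that refines the subdivision, such that no cone
outside $U$ has both its rays in $U$. Let $g_e\ge0$ be the slope of $g$ along the ray $e$. Put
$$ B=\sum_{e\subset U}(1+g_e)\,C_e,\qquad Q=\kappa+L_x+B .$$
Since $R_x=\kappa+\sum_eC_e$, the class $Q$ is that of $R+L$ plus the function with slope $g_e$ on
the rays in $U$ and slope $-1$ on the others.

We check the hypotheses of Lemma \ref{lem:vertex}. Let $e\subset U$. If $g_e>0$, then all adjacent
cones lie in $U$. So $Q\cdot C_e$ is the weight of $R+L+\Div g$ on $e$, which is nonnegative. If
$g_e=0$, then
$$ (\kappa+B)\cdot C_e\,=\,-2+\sum(1+g_{e'}),$$
summed over the adjacent rays $e'\subset U$. For a wave, some $g_{e'}$ is positive. For a core,
there are at least two terms. So this number is nonnegative, and hence so is $Q\cdot C_e$.

Suppose $g_e>0$ on some edge of $L$, of weight $w$. Then $L_x\cdot B\ge2w$, and
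$$ 2\chi(Q)-2\,=\,Q\cdot B+L_x\cdot B+L_x\cdot(L_x+\kappa)\,\ge\,0 .$$
The class $\kappa-Q=-L_x-B$ is negative on $H$. So $Q$ is effective by Lemma \ref{lem:local}(c).
If there is no such edge, then $(\kappa+B)\cdot C_e\ge0$ for all $e\subset U$. The same argument
shows that $\kappa+B$ is effective, and then so is $Q$.

Subtracting the combination $Z$ of Lemma \ref{lem:vertex} gives a section $\gamma$ of $R+L$ near
$x$. It equals $g$ on $U$ and is negative elsewhere. Its slope is still $-1$ on the outside rays
adjacent to $U$. So, next to an edge in the frontier of $U$, it is minus the lattice distance to
that edge on each cell outside $U$. This description is the same at both ends of the edge, and we
use it along the whole edge. The weight of $R+L+\Div\gamma$ is then constant along the edge. Thus
the local sections glue. The last statement holds because $0$ is a section of $R+L$.
\end{proof}

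\begin{theorem}\label{thm:wave}
If $L$ is admissible, then each wave $g$ for $L$ equals $\max(f,0)$ for some section $f$ of $K+L$.
\end{theorem}

\begin{proof}
Consider the numbers $t\ge0$ for which there is a function $f_t$ such that $f_t+t$ is a wave and
$\max(f_t,0)=g$. They include $0$. By Lemma \ref{lem:step}, none of them is the largest.

Fix a model that carries $L$ and has a vertex where $g>0$. Let $y$ be the function that vanishes on
$\Delta$, is affine on cells, and has slope $1$ on all rays. In the direction of a ray, $f_t$ is
convex, has integer slopes, and is eventually equal to $-t$. Therefore
\begin{equation}\label{eq:decay}
-t\,\le\, f_t\,\le\,\max(\max g-y,\,-t).
\end{equation}
Let $t$ increase to its supremum $t_0$. By Lemmas \ref{lem:limit} and \ref{lem:weak}, a subsequence
of the $f_t$ converges to a section $f$ of $R+L$ with $\max(f,0)=g$. If $t_0$ were finite, then
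$f+t_0$ would be a wave by (\ref{eq:decay}), and the supremum would be attained. So $t_0=\infty$
and $f\le\max g-y$. Hence $f$ has slope at most $-1$ towards each boundary curve. This means that
$f$ is a section of $K+L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Y$ be a core. Lemma \ref{lem:step} and Theorem \ref{thm:wave} give a section of $K$ that
attains its maximum exactly on $Y$. Conversely, let $f$ be a section of $K$. It tends to $-\infty$
at the boundary, so it attains its maximum on a compact set $Y$. At a point of $Y$, the slopes $f_e$
are nonpositive and $\kappa+\sum(1+f_e)C_e$ is nef. By Lemma \ref{lem:local}(d), $Y$ is a core.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}\,(3)]
Suppose $K\sim0$. By the maximum principle, $K$ has a unique section $f$ up to constants, and
$K+\Div f=0$. By the previous proof, $X$ has exactly one core $Y$. In particular, $Y$ is connected.

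At a vertex of $Y$ we have $\kappa+B=Z$, in the notation of Lemma \ref{lem:step}. So each ray of
$B$ is adjacent to exactly two others. Write $B=B_1+B_2$, where $B_1$ is one cycle. Then
$\chi(\kappa+B_1)=1$, so $\kappa+B_1=Z-B_2$ is effective. Hence there is a nef class $Z^+-Z^-$,
where $0\le Z^+\le Z$ and $Z^-\ge B_2$ have no ray in common. Pairing with $Z^+$ gives
$(Z^+)^2\ge0$, so $Z^+=0$. Pairing with $H$ then gives $B_2=0$. Thus $Y$ is a closed surface.

Now $\Delta$ collapses onto the union of $Y$ and a graph with no leaves outside $Y$. If that graph
had an edge outside $Y$, then $X$ would have a connected double cover that is trivial over $Y$.
This cover would be a tropical surface with $K\sim0$ and more than one core. So $X$ collapses onto
$Y$. Proposition \ref{prop:lattice}(b) gives $0\le8\chi(Y)+2$, so $\chi(Y)\ge0$.

A nonzero torsion class is not effective, by the maximum principle. If $K$ is such a class, then
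$X$ collapses onto a graph, and $0\le8\chi(X)+1$. So $b_1(X)\le1$.
\end{proof}

\section{Ruled Surfaces and their Trees}

We now assume that $b_1(X)>0$, and we fix a model that carries a divisor of positive
self-intersection. Let $\Omega$ be the space of rational cocycles $c$ with $\xi(c)=0$. Its elements
are tropical $1$-forms: locally they are differentials of affine functions that are constant along
rays. By Proposition \ref{prop:lattice}(c), we have $\Omega\simeq H^1(X,\Q)$. Choose a form in
$\Omega$ that vanishes on an edge only if all of $\Omega$ does, and clear denominators. Its integral
is an integer affine map $a:X\to\R/\Z$ that sends all vertices to $0$.

Let $G$ be a connected component of a fiber over a nonzero rational point. Near $G$ we regard $a$
as a real function that vanishes on $G$, and we give $G$ the weights of $\Div\max(a,0)$. The local
classes $G_x$ are nef nonnegative combinations of the $C_e$, with $G_x^2=0$. So $G$ is nef and $G^2=0$.

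The {\em nodes} of $G$ are its crossings with edges of the model. At a node, let $u$ be the
primitive vector along that edge for which $m=a(u)$ is positive. Choose vectors $u_1,\ldots,u_r$
with sum zero, one in each adjacent $2$-cell, that complete $u$ to lattice bases. Put $a_i=a(u_i)$.
Then $\sum a_i=0$, and the $i$-th edge of $G$ has weight $w_i=\gcd(m,a_i)$. We call this edge
{\em ramified} at the node if $w_i<m$. A node cannot have exactly one ramified edge. If it has
exactly two, then their weights agree.

We have $R_x\cdot G_x=m(r-2)$, and hence $\kappa\cdot G_x=\sum_i(m-w_i)-2m$. With no ramified edge
this is $-2m$. With two, it is $-2\min w_i$. With three or more, it is at least $-\min w_i$, because
each of them has $m-w_i\ge m/2$. So all positive multiples of $G$ are admissible. Let us also
regard the end of an unbounded edge of weight $w$ as a node, with $r=1$ and $m=w$. Then
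\begin{equation}\label{eq:KG}
K\cdot G\,=\sum_{\text{nodes}}m\,(r-2).
\end{equation}

\begin{lemma}\label{lem:seed}
Either there is a wave for some positive multiple of $G$, supported near $G$, or $G$ is a tree and
a multiple of a divisor $F$ with $K\cdot F=-2$.
\end{lemma}

\begin{proof}
Let $G'$ be a bounded connected subgraph of $G$. Let $\lambda$ be a rational number such that
$\lambda m\in\Z$ for all nodes of $G'$, and $\lambda w\in\Z$ for all weights $w$ of its edges. Near
a node of $G'$, define $\gamma=\lambda a-s_iy_i$ on the $i$-th cell, where $y_i$ is the lattice
distance to the edge of the model. We take $s_i=0$ for edges in $G'$. For other edges we take
$s_i\in(0,1]$ congruent to $\lambda a_i$ modulo $1$. Along the edges of $G'$ we put
$\gamma=\lambda a$. Then $\gamma$ has integer slopes. It is a section of $R$ near $G'$ provided that
\begin{equation}\label{eq:seed}
\textstyle\sum_i(1-s_i)\,\ge\,2\quad\text{at every node of }G'.
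\end{equation}
It vanishes on $G'$ and is negative at nearby points of $G$. So $\gamma-n|a|$ is negative at all
nearby points outside $G'$ when $n$ is large. Then $\max(\gamma-n|a|+\epsilon,0)$ is a wave for
$2nG$. Condition (\ref{eq:seed}) can be met in three cases.
\begin{enumerate}
\item[(i)] $G'$ is a cycle. Take $\lambda=0$.
\item[(ii)] $G'$ is a node with at least three ramified edges. The sums for $\lambda=1/m$ and
$\lambda=-1/m$ are integers that add up to the number of ramified edges. So one is at least~$2$.
\item[(iii)] $G'$ is a path with all edges of weight $w$, and its two endpoints have $m=w$ and have
ramified edges. Take $\lambda=1/w$. Each edge of the path contributes $1$, and the ramified edges at
an endpoint contribute a positive integer.
\end{enumerate}

Suppose none of these occurs. Then $G$ is a tree, and each node has zero or two ramified edges.
Orient $G$ away from the midpoint of an edge of least weight $w_0$. We claim that no node has two
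outgoing ramified edges. Otherwise, let $x$ be such a node closest to the root. The weights on the
path to $x$ do not decrease, and the last one is $m(x)>w_0$. They first reach this value at a node
that has a ramified edge and the same $m$. The path from there to $x$ is of type (iii), a contradiction.

Thus, at each node, the outgoing weights are multiples of the incoming weight, and their sum exceeds
it by $m(r-2)$. So $F=G/w_0$ is a divisor, and the sum (\ref{eq:KG}) telescopes to $-2w_0$.
\end{proof}

\begin{lemma}\label{lem:pluri}
In the first case of Lemma \ref{lem:seed}, some positive multiple of $K$ has a section.
\end{lemma}

\begin{proof}
Let $\tilde X$ be the connected infinite cyclic cover on which $a$ is real valued, and let $\tau$
generate its deck group. The wave lifts to a wave for a multiple $L$ of one lift of $G$. We apply
Theorem \ref{thm:wave} on each of the compact surfaces $\tilde X/\tau^d$. The resulting sections
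have a common upper bound, and they agree on the support of the wave. Refine the model so that it
carries $G$ and has a vertex in that support, and move $K$ off the boundary. Letting $d\to\infty$ in
Lemma \ref{lem:limit}, we get a weak section $f$ of $K+L$ on $\tilde X$ that is bounded above.

We next push $L$ to infinity. Given $j$, choose first $s$ large and then $\epsilon\in(0,1/j)$ small.
Then the maximum of $f+sa-\epsilon a^2$ over the vertices is attained at some $v_j$ with
$a(v_j)>j$. Putting $s_j=s-2\epsilon a(v_j)$, we have at all vertices
$$ f+s_ja\,\,\le\,\,(f+s_ja)(v_j)+\epsilon\,(a-a(v_j))^2 .$$
Normalize the weak section $f+\lfloor s_j\rfloor a$ to vanish at $v_j$. Translate it by a power of
$\tau$ that moves $v_j$ into a fixed finite set. Along a subsequence, that vertex is constant and the
fractional parts of $s_j$ tend to a number $\lambda$. Lemma \ref{lem:limit} now gives a weak section
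$f'$ of $K$ on $\tilde X$ such that $f'+\lambda a$ is bounded above.

The function $\Phi=\sup_{n\in\Z}(f'+\lambda a)\circ\tau^n$ descends to $X$, and $\Phi-\lambda a$ is a
weak section of $K$ on $\tilde X$. Since $\Phi$ satisfies (S1) and (\ref{eq:harnack}) on $X$, it is
Lipschitz on cells. The rest of the proof of Lemma \ref{lem:weak} is local, so $\Phi-\lambda a$ is
locally a section of $K$. As in Remark \ref{rem:rational}, we may take $\lambda$ and the constant
terms to be rational. If $m\lambda\in\Z$, then $m\Phi$ is a section of $mK$ on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}\,(2)]
If $X$ is ruled, then $F$ is nef and $mK\cdot F<0$, so $|mK|=\emptyset$. Conversely, suppose that all
$|mK|$ are empty. By Lemmas \ref{lem:seed} and \ref{lem:pluri}, each $G$ is a tree and supports a
divisor $F$ as required. The fibers over nonzero points form a topologically trivial family. It
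remains to show that each component $W$ of the fiber over $0$ is contractible.

By balancing, a form in $\Omega$ defines a flow on the tree $G$. This flow is zero on the unbounded
edges, so it is zero everywhere. Hence $\Omega$ vanishes along the level sets of $a$ in each $2$-cell
where $a$ is not constant. On the other $2$-cells it vanishes by our choice of $a$. So the map
$H^1(X,\Q)\to H^1(W,\Q)$ is zero. It is also surjective, because $X$ is homotopy equivalent to the
components $W$ joined by arcs. Thus $b_1(W)=0$. By Theorem \ref{thm:main}, $W$ contains no core. So
it retracts onto a graph, and that graph is a tree.
\end{proof}

\section{Del Pezzo Surfaces and their Curves}

To finish the classification we need a way to produce curves.

\begin{theorem}\label{thm:rr}
Suppose that $|K|=\emptyset$, that $|K-D|=\emptyset$, and that $\chi(D)>k\ge0$. Then $|D|$ has a
member through any $k$ regular points $x_1,\ldots,x_k$.
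\end{theorem}

As in the theorem of Baker and Norine for graphs \cite{BN}, the proof raises an integer function one
vertex at a time. The absence of cores will ensure that we never get stuck. We call a model
{\em fine} if it arises from another by the standard subdivision of each triangle into $16$, and of
each flap into $4$.

\begin{lemma}\label{lem:fine}
Let $W$ be a set of vertices in a fine model, and let $W'\ne\emptyset$ be obtained from $W$ by
deleting at most one vertex. If the link in $\Delta$ of each vertex of $W'$ contains a cycle with
vertices in $W$, then $X$ has a core.
\end{lemma}

\begin{proof}
The words edge and triangle refer here to the coarser model. Each edge and each triangle has three
interior vertices. Call a triangle full if one of its interior vertices is in $W'$. All neighbors of
such a vertex lie in $W$. So all three interior vertices lie in $W$, and two of them lie in $W'$. It
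follows that each side of a full triangle has an interior vertex in $W'$.

If a vertex of $W'$ is interior to an edge, then $W$ contains all its neighbors in two adjacent
triangles. If the midpoint of the edge is in $W'$, then two interior vertices of each of its two
triangles are in $W$. Otherwise, the midpoint is the deleted vertex. In both cases the edge lies in
two full triangles. Finally, a vertex of the coarser model that is in $W'$ has a neighbor in $W'$,
interior to an edge. So full triangles exist, and they form a core.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rr}]
Fix a fine model that carries $D$ and has the distinct points $x_i$ among its vertices. For
$f\in\Z^V$, put $E_v(f)=D_v+\xi(\delta f)_v$. Let $\cA(f)$ be the set of vertices where $E_v(f)$ is
effective. At $v=x_i$ we ask for more, namely that $h^0(E_v(f))\ge2$ on the toric surface at $v$.
Let $\cB(f)$ be the set of vertices where $K_v-E_v(f)$ is effective. Raising $f$ away from $v$
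preserves $v\in\cA(f)$. Lowering $f$ away from $v$ preserves $v\in\cB(f)$. We shall show that
\begin{equation}\label{eq:discrete}
\cA(f)=V\quad\text{or}\quad\cB(f)=V\qquad\text{for some }f\in\Z^V.
\end{equation}

Let $1_v$ be the indicator function of $v$. There is a function $P:\Z^V\to\Z$ with
$$ P(f+1_v)-P(f)\,=\,\chi(E_v(f+1_v)).$$
Indeed, two steps commute, because $\chi(E)-\chi(E-C_e)=E\cdot C_e+1$ and an edge has the same weight
at both ends. By Proposition \ref{prop:lattice}(a), adding the constant $1$ to $f$ increases $P$ by
$\chi(D)$.

Consider intervals $[g,f]$ in $\Z^V$. The support of $[g,f]$ is that of $f-g$. An interval with
$g\ne f$ has {\em type $\cA$} if its support lies in $\cA(f)$, and {\em type $\cB$} if its support
lies in $\cB(g)$. An interval is {\em $\cA$-free} if no initial subinterval $[g,m]$ has type $\cA$.
It is {\em $\cB$-free} if no final subinterval $[m,f]$ has type $\cB$. We need three facts. Each has
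a dual, with $\cA$ and $\cB$ exchanged and the order reversed.

\smallskip
(i) {\em Each interval $[g,f]$ contains an $m$ such that $[g,m]$ is trivial or of type $\cA$, and
$[m,f]$ is $\cA$-free.} Two consecutive intervals of type $\cA$ combine to one of type $\cA$. So we
take a maximal $m$ with the first property.

(ii) {\em If $[g,m]$ and $[m,f]$ are $\cB$-free, then so is $[g,f]$.} If $[p,f]$ has type $\cB$, then
$[\min(p,m),m]$ is trivial or of type $\cB$. So $p\ge m$, a contradiction.

(iii) {\em Let $g\ne f$. The support of $[g,f]$ does not lie in $\cA(f)\cap\cB(g)$. If it does so
except for one vertex $v$, and $f(v)=g(v)+1$, then $f=g+1_v$.} Suppose this fails, and let $W$ be the
set where $f-g$ is largest. For $w\in W\cap\cA(f)\cap\cB(g)$, the class $K_w+\xi(\delta(f-g))_w$ is
effective. By Lemma \ref{lem:local}(d), the link of $w$ contains a cycle in $W$. Lemma
\ref{lem:fine} gives a core, contrary to Theorem \ref{thm:main}. In particular, intervals of type
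$\cA$ are $\cB$-free.

\smallskip
We claim that an interval which is both $\cA$-free and $\cB$-free satisfies
\begin{equation}\label{eq:cost}
P(f)-P(g)\,\le\,\sum_i\bigl(f(x_i)-g(x_i)\bigr).
\end{equation}
Suppose first that $f=g+1_v$. Then $v\notin\cA(f)$, and $\kappa_v-E_v(f)=K_v-E_v(g)$ is not effective.
If $v$ is not one of the $x_i$, then $\chi(E_v(f))\le0$ by Lemma \ref{lem:local}(c). If it is, then
$\chi(E_v(f))\le1$ by Riemann--Roch on the toric surface.

For longer intervals we use induction. Choose $v$ in the support with $v\notin\cB(g)$, and apply (i)
to $[g+1_v,f]$. By (ii) and (iii), the resulting intervals $[g,m]$ and $[m,f]$ are both $\cA$-free
and $\cB$-free. So we are done unless $m=f$. In that case $[g+1_v,f]$ has type $\cA$. Since $[g,f]$
does not, we have $v\notin\cA(f)$ and $f(v)=g(v)+1$. Now run the dual argument with the same $v$. We
are done unless $[g,f-1_v]$ has type $\cB$, and that is excluded by (iii). This proves (\ref{eq:cost}).

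Suppose (\ref{eq:discrete}) fails. Apply (i) and its dual to $[0,n]$, for a large constant $n$. We get
$g$ and $f$ such that $[g,n]$ is $\cA$-free and $[0,f]$ is $\cB$-free. The support of $g$ lies in
$\cA(g)$, so $g$ vanishes somewhere. On its support, $g$ satisfies (\ref{eq:harnack}). Following a
path from a maximum of $g$ to a zero, we bound $g$ independently of $n$. The same holds for $n-f$.
Hence $g\le f$ for large $n$, and (\ref{eq:cost}) applies. It gives $n\chi(D)\le nk+O(1)$, which is
false. So (\ref{eq:discrete}) holds.

It remains to pass to the limit. Fix a model $T$ as above, and move $D$ and $K-D$ off the boundary.
Choose fine refinements $T_j$ such that each rational segment in a cell of $T$, and each rational
half-line parallel to a ray, lies in the $1$-skeleton of $T_j$ for large $j$. One alternative in
(\ref{eq:discrete}) holds for infinitely many $j$. Suppose it is the first. Undoing the scaling, we
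get functions $f_j$ on the vertices of $T_j$, which we extend by constants along the rays. Near each
vertex of $T_j$ there is a local section of $D$ whose slopes along the edges are at most those of
$f_j$. Local sections are convex on the cells of $T$. So $f_j$ is convex along our segments and
half-lines. It follows, by pushing forward local classes, that each instance of (S1) and (S2) holds
for large $j$.

We normalize the $f_j$ to have maximum $0$ on the vertices of $T$. Lemmas \ref{lem:limit} and
\ref{lem:weak} then give a section $f$ of $D$. At $x_i$, the classes in (S2) have $h^0\ge2$, and this
persists in the limit. So the local class of $D+\Div f$ at $x_i$ is nonzero, and this divisor contains
$x_i$. The second alternative would give a section of $K-D$ in the same way, so it does not occur.
\end{proof}

The following fact about lattices is well known. We include a proof for completeness.

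\begin{lemma}\label{lem:unique}
Let $N$ be a unimodular lattice of signature $(1,n)$, with a characteristic vector $K$ of square
$9-n$. If $n\ge9$, assume that $K$ is primitive. Then $(N,K)$ is the Picard lattice and canonical
class of $\PP^1\times\PP^1$ or of $\PP^2$ blown up in $n$ points.
\end{lemma}

\begin{proof}
Let $n\le8$. If $N$ is even, then $n=1$ and $K=\pm(2,2)$ in the hyperbolic plane. Otherwise $N$ is
diagonal, and we write $K=-ah+\sum b_ie_i$ with odd positive integers $a$ and $b_1\ge\cdots\ge b_n$.
Choose the basis so that $a$ is minimal. For $n\ge3$, reflection in $h-e_1-e_2-e_3$ shows that
$a\ge b_1+b_2+b_3$. Hence
$$ 9-n\,\ge\,2(b_1b_2+b_1b_3+b_2b_3)-(n-3)b_3^2\,\ge\,(9-n)\,b_3^2 .$$
This forces all $b_i=1$ and $a=3$. For $n=2$, reflection in $h-e_1-e_2$ and parity give
$a\ge b_1+b_2+1$, with the same conclusion. The cases $n\le1$ are immediate.

For $n\ge9$ it suffices to show that the pair is unique. Choose $x\in N$ with $K\cdot x=1$. Then
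$x^2$ is odd. If $n=9$, we add a multiple of $K$ to get $x^2=-1$. The complement of $K$ and $x$ is
even, unimodular and negative definite of rank $8$, so it is $\mathrm{E}_8$. If $n\ge10$, then
$K^\perp$ is even and indefinite. Its discriminant group is cyclic of order $n-9$. It is generated by
the projection of $x$, whose square is $1-1/K^2$ modulo $2$. We now use \cite[Theorem 1.14.2]{Nik}: an
even indefinite lattice whose rank exceeds the number of generators of its discriminant group by at
least $2$ is determined by its signature and discriminant form, and every automorphism of that form
lifts to an isometry. So, for two pairs, there is an isometry between the lattices $K^\perp$ that
matches the generators. It extends to the pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}\,(1)]
Since $|2K|$ is empty, so is $|K|$. By Theorem \ref{thm:main}, $X$ collapses to a point. Suppose
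$\eta$ is a nonzero torsion class. Then $\chi(\pm\eta)=1$ and $|\pm\eta|=\emptyset$. By Theorem
\ref{thm:rr}, both $K-\eta$ and $K+\eta$ have sections, and hence so does $2K$. Thus $\Pic(X)$ is
torsion free. By Proposition \ref{prop:lattice}(d) and Lemma \ref{lem:unique}, it remains to show that
$K$ is primitive if $K^2\le0$.

Suppose $K=kK_0$ with $k\ge2$. Let $M$ be the semigroup of positive integers $j$ with
$|jK_0|\ne\emptyset$. For $0<j<k$ we have $\chi(jK_0)\ge1$, so $M$ contains $j$ or $k-j$. It does not
contain $k$. So its least element $j$ satisfies $2\le j<k$. Then $k-1$ and $k-j+1$ lie in $M$. Adding
these to $j$ gives $2k\in M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dp}]
Since $-K$ is nef and $K^2>0$, all $|mK|$ with $m>0$ are empty. So $X$ collapses onto a graph, and
$b_2(X)=0$. Suppose $b_1(X)>0$. Then $X$ is ruled. The class $F$ is isotropic and not numerically
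trivial, so $\sign\Xi^\perp\le0$ on a model that carries it. Proposition \ref{prop:lattice}(b) gives
$K^2\le8(1-b_1(X))\le0$, a contradiction. Hence $b_1(X)=0$. Theorem \ref{thm:class}(1) now gives the
collapse, the bound $d\le9$, and the isometry.

An effective class on $S$ is a sum of $(-1)$-curves and a nef class $D$ whose linear system has the
same dimension $k$. By Kodaira vanishing on $S$, we have $\chi(D)=k+1$. A $(-1)$-curve $E$ has
$\chi(E)=1$. The classes $K-D$ and $K-E$ are negative on $-K$, so they have no sections on $X$. The
last assertion follows by applying Theorem \ref{thm:rr} to each summand.
\end{proof}

Several questions remain. We have classified tropical del Pezzo surfaces by their topology and Picard
lattice, and shown that they contain the expected curves. We have not shown that each one can be built
from $\TP^2$ by modifications and blow-ups, as in \cite[\S 4]{RSS}. The curves produced by Theorem
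\ref{thm:rr} need not be locally of degree one, so the contraction criterion of \cite{Sha} does not
apply to them directly. Our hypotheses also exclude fans that are not matroidal, such as the cone over
the Schl\"afli graph in \cite{RSS}. Finally, it would be interesting to know whether tropical Fano
manifolds of every dimension are contractible. The wave front can be defined in that setting, but we
have no substitute for Lemma \ref{lem:local}(c) in rank four and higher.

\end{document}
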